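\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\tilde{\mathcal{O}}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gpis}{{\sc GPIS}\xspace}
\newcommand{\hest}{{\sc Hyperedge-Estimation}\xspace}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cl}[theo]{Claim}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Observation}

\begin{document}
\title{Hyperedge Estimation in One and Two Rounds of Subset Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
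\maketitle

\begin{abstract}
\noindent We determine how much adaptivity is needed to estimate the number of hyperedges of an $n$-vertex $d$-uniform hypergraph with the generalized $d$-partite independent set (\gpis) oracle, also called the colorful independence oracle. For every fixed $d\ge 2$ and $1/n\le\eps\le 1/2$, the non-adaptive query complexity of a $(1\pm\eps)$-approximation is $\tilde\Theta((\eps^{-1}\log n)^d)$, where the tilde hides powers of $\log\log n$ and $\log(1/\eps)$. The bound is tight up to a constant factor when $d\ge3$ and $n^{-0.99}\le\eps\le(\log\log n)^{-2}$. Previously, a non-adaptive polylogarithmic algorithm was known only for graphs, with $\tOh(\eps^{-5}\log^5 n)$ queries. We then show that a second round lowers the cost to $\tOh(\eps^{-2}\log^d n)$ for every $d$, and that further rounds cannot lower the exponent of $1/\eps$. The best earlier bound, with unrestricted adaptivity, was $\Oh(\eps^{-2}\log^{3d+5}n)$. Along the way we give a non-adaptive sampler with the optimal exponent of $1/\eps$, and we list the hyperedges of any hypergraph with at most $K$ of them in two rounds of $K\log^{\Oh(d)}n$ queries.
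\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\cH$ be a $d$-uniform hypergraph with a known set $U(\cH)$ of $n$ vertices and an unknown set $\cF(\cH)$ of hyperedges. We want to approximate $m(\cH)=|\cF(\cH)|$. The only questions we may ask are whether certain families of $d$-sets contain a hyperedge.

For $d=1$ this is the problem of estimating the size of a hidden set by subset queries, studied by Stockmeyer~\cite{Sto85} and by Ron and Tsur~\cite{RT16}. Beame et al.~\cite{BHRRS} showed that polylogarithmically many bipartite independent set (BIS) queries suffice for graphs. Bhattacharya, Bishnu, Ghosh and Mishra~\cite{BBGM19} and, independently, Dell, Lapinskas and Meeks~\cite{DLM22} extended this to every $d$ using the \gpis oracle. If the hyperedges are the witnesses of a problem such as $d$-Clique or $d$-SUM, a query is an instance of the decision problem. These results are therefore reductions from approximate counting to decision.

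All of these algorithms shrink the hypergraph in stages, and each stage depends on the answers from the stage before. A non-adaptive algorithm is more useful. Its queries can be answered in parallel, or by data structures that are set up before the input is known. Addanki, McGregor and Musco~\cite{AMM22} found such an algorithm for graphs. Its cost grows as $\eps^{-5}$ in the accuracy $\eps$, whereas adaptive algorithms achieve $\eps^{-2}$ for every $d$. Two questions arise.
\begin{itemize}
\item \emph{{\bf Question 1}: Can hyperedges be counted with polylogarithmically many non-adaptive queries for every $d$, and how many queries are needed?}
\item \emph{{\bf Question 2}: How many rounds of queries are needed to match the $\eps^{-2}$ dependence of fully adaptive algorithms?}
\end{itemize}
We answer both. One round suffices, and its cost is essentially $(\eps^{-1}\log n)^d$. For every $d\ge3$, the answer to the second question is exactly two.

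\subsection{Query model, problem description and our results}

\begin{defi}[\gpis oracle~\cite{BGKMS}]
A query consists of pairwise disjoint sets $A_1,\dots,A_d\subseteq U(\cH)$. The answer is {\sc Yes} if some hyperedge has one vertex in each $A_i$, and {\sc No} otherwise. An algorithm uses $r$ \emph{rounds} if it asks its queries in $r$ batches, each depending only on its random bits and on the answers to earlier batches. It is \emph{non-adaptive} if $r=1$.
\end{defi}

\noindent\fbox{\begin{minipage}{0.97\textwidth}
\hest\\
{\bf Input:} The set $U(\cH)$, \gpis access to $\cH$, and $\eps\in(0,1/2]$.\\
{\bf Output:} A number $\widehat m$ such that $|\widehat m-m(\cH)|\le\eps\, m(\cH)$ with probability at least $2/3$.
\end{minipage}}
\medskip

The median of $\Oh(\log(1/\delta))$ parallel copies fails with probability at most $\delta$ and needs no extra round. Throughout, $d\ge2$ is a constant and
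\[
\Lambda=\log(\eps^{-1}\log n).
\]

\begin{theo}[One round]\label{theo:one}
\begin{itemize}
\item[(a)] \hest can be solved with
\[
\Oh_d\Big(\big(\eps^{-d}+\eps^{-2}\Lambda\log^2(1/\eps)\big)\log^d n\Big)
\]
non-adaptive \gpis queries.
\item[(b)] There is a constant $c_d$ such that for $c_d/n\le\eps\le1/2$, every non-adaptive algorithm for \hest makes $\Omega_d\big(\eps^{-d}\log^d(\eps n)\big)$ queries.
\end{itemize}
\end{theo}

Trying all $d$-sets takes at most $n^d$ queries. So for all $\eps$ the non-adaptive complexity is $\min\{n,\eps^{-1}\log n\}^d$, up to a power of $\Lambda$. For $d\ge3$ and $n^{-0.99}\le\eps\le(\log\log n)^{-2}$, it is $\Theta_d((\eps^{-1}\log n)^d)$.

\begin{theo}[Two rounds]\label{theo:two}
\begin{itemize}
\item[(a)] \hest can be solved in two rounds with $\Oh_d(\eps^{-2}\Lambda^{3d+5}\log^d n)$ queries.
\item[(b)] For $\eps\ge n^{-1/2}$, it requires $\Omega_d(\eps^{-2})$ queries with any number of rounds.
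\end{itemize}
\end{theo}

Part (b) is a standard consequence of the Gap-Hamming lower bound. We do not claim that the power of $\log n$ in part (a) is optimal. The proof of part (a) passes through two results of separate interest. An \emph{$\eps$-sampler} is an algorithm whose output, whenever $m(\cH)>0$, is within total variation distance $\eps$ of a uniformly random hyperedge.

\begin{theo}[Sampling]\label{theo:sample}
\begin{itemize}
\item[(a)] There is a non-adaptive $\eps$-sampler with query complexity $\Oh_d\big(\eps^{-(d-1)}\log^{\Oh_d(1)}(1/\eps)\log^{d+2}n\big)$.
\item[(b)] For $c_d/n\le\eps\le1/6$, every non-adaptive $\eps$-sampler makes $\Omega_d(\eps^{-(d-1)}\log^d(\eps n))$ queries.
\end{itemize}
\end{theo}

\begin{theo}[Listing]\label{theo:list}
Given $K\ge m(\cH)$, all hyperedges can be listed in two rounds with $\Oh_d(K\log^{3d+4}n)$ queries, with probability at least $1-1/n$.
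\end{theo}

Appendix~\ref{sec:dynamic} gives an application that relies on non-adaptivity. The number of answers to any hierarchical conjunctive query can be approximately maintained with polylogarithmic update time.

\subsection{Other related works}
The weaker independent set oracle, which takes a single vertex set, requires polynomially many queries for edge estimation~\cite{CLW20,DLM24}. Chanda et al.~\cite{CDGM26} showed that this remains true for every oracle that takes fewer than $d$ sets. Rounds of adaptivity have been studied for learning graphs and hypergraphs with independent set queries~\cite{AC06,AB19}, and for connectivity with BIS queries~\cite{ACK21,AMM22}. For $d=1$ and constant accuracy, Bshouty et al.~\cite{BCHHO} proved the tight non-adaptive lower bound $\Omega(\log n)$.

\subsection{Setup and notations}
We write $[n]=\{1,\dots,n\}$, take logarithms to base $2$, and put $\|W\|_q=(\E|W|^q)^{1/q}$. The constants in $\Oh_d(\cdot)$ and $\Omega_d(\cdot)$, and those denoted by $C$ or $c$, depend only on $d$. A tilde hides a factor $\Lambda^{\Oh_d(1)}$. For a tuple $e=(e_1,\dots,e_d)$, we write $e_{\le i}$ and $e_{<i}$ for its initial segments, and $e_S$ for its restriction to $S\subseteq[d]$. For a vector $y$ we put $y(S)=\sum_{i\in S}y_i$. Algorithms may use exact real arithmetic.

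\subsection{Paper organization}
Section~\ref{sec:prelim} passes to partite hypergraphs. Section~\ref{sec:overview} gives an overview and states the main lemmas. Section~\ref{sec:nested} analyzes our estimator, and Section~\ref{sec:recovery} shows how to evaluate it by queries. Sections~\ref{sec:algo} and~\ref{sec:correct} contain the estimation algorithm and its analysis. Sections~\ref{sec:sample}, \ref{sec:list} and~\ref{sec:lower} treat sampling, listing and the lower bounds. Two auxiliary inequalities are in Appendix~\ref{sec:prob}.

\section{Preliminaries: the \gpis oracle and its partite variant}\label{sec:prelim}

A \emph{partite hypergraph} $G$ consists of disjoint parts $V_1,\dots,V_d$ and a set $E\subseteq V_1\times\dots\times V_d$ of \emph{edges}. A \emph{box} is a product $B=B_1\times\dots\times B_d$ with $B_i\subseteq V_i$. A \emph{box query} asks whether $B$ contains an edge. The following facts are immediate, and none of the simulations adds a round.

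\begin{obs}\label{obs:partite}
\begin{itemize}
\item[(i)] Put each vertex of $\cH$ into one of $V_1,\dots,V_d$, independently and uniformly. Let $G$ consist of the hyperedges that meet every part. Each hyperedge is kept with probability $d!/d^d$, and a box query to $G$ is a \gpis query to $\cH$.
\item[(ii)] A \gpis query to a partite hypergraph is the OR of $d!$ box queries, one for each way to match the sets $A_j$ with the parts.
\item[(iii)] Let $B$ be a box and $\varphi$ a map from vertices to labels. The tuples $(\varphi(e_1),\dots,\varphi(e_d))$ with $e\in E\cap B$ form a partite hypergraph $\varphi(B)$ on $d$ copies of the label set. A box query to $\varphi(B)$ is a box query to $G$, by taking preimages inside $B$.
\end{itemize}
\end{obs}

\section{Technical Overview}\label{sec:overview}

\subsection{The context of our work}
The algorithms of~\cite{BHRRS,BBGM19,DLM22,BBGM22} start from a coarse estimate. They sample each part at its own rate, try all geometric choices of the rates, and record which samples contain an edge. This step is non-adaptive, but it can be wrong by a polylogarithmic factor. The error is then removed by many stages of splitting and importance sampling. The non-adaptive algorithm for graphs~\cite{AMM22} instead estimates the degrees of sampled vertices with a Count-Min sketch.

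We also use $\Oh_d(\log^d n)$ boxes, one for each choice of rates. From them we extract an \emph{unbiased} estimate with constant relative variance, so that no refinement stage is needed.

\subsection{Our work in a nutshell}\label{sec:nutshell}
Fix a partite hypergraph $G$ with $m$ edges and an integer $k\ge 8d+4$. A \emph{prefix} is a tuple $u=(v_1,\dots,v_i)$, with $0\le i\le d$, that begins at least one edge. Let $m(u)$ be the number of edges that it begins. In expressions involving $uv$, the vertex $v$ ranges over those for which $uv$ is a prefix.

\paragraph{The nested estimator.}
Give every vertex $v$ independent exponential \emph{clocks} $\xi_1(v),\dots,\xi_{2k}(v)$ of mean $1$. Give every part $V_i$ an independent uniform \emph{shift} $\sigma_i\in[0,1)$. For $v\in V_i$, let $t_j(v)$ be $\xi_j(v)$ rounded up to the grid $2^{\sigma_i+\Z}$. Put $Y(e)=1$ for every edge $e$, and for shorter prefixes put
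\begin{equation}\label{eq:Y}
Y(u)=\text{the $k$-th largest of the $2k$ numbers }\ \max_v\frac{Y(uv)}{t_j(v)},\qquad j\in[2k].
\end{equation}
The estimator is $Z=\gamma^{-d}Y(\emptyset)$, where $\gamma\in[1/4,48]$ depends only on $k$ and is defined in Section~\ref{sec:nested}. If $m=0$, we put $Z=0$.

\begin{lem}[Moments]\label{lem:moments}
$\E Z=m$, and $\|Z\|_q\le Cm$ for $1\le q\le k/2$.
\end{lem}

\paragraph{Congestion.}
Let $J=(j_1,\dots,j_d)\in[2k]^d$, and for each $i$ let $p_i$ be a value taken by $t_{j_i}$ on $V_i$. The \emph{cell} indexed by $(J,p)$ is the box
\[
\prod_{i=1}^d\{v\in V_i: t_{j_i}(v)=p_i\}.
\]
For each $J$ the cells partition $V_1\times\dots\times V_d$. So every \emph{pair} $(e,J)$ with $e\in E$ has a unique cell. The cells do not depend on $E$, and typically there are $\Oh_d(k^d\log^d n)$ of them. Call a pair \emph{critical} if
\begin{equation}\label{eq:critical}
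t_{j_i}(e_i)\le Y(e_{\le i})/Y(e_{<i})\qquad\text{for all } i\in[d].
\end{equation}
We will see that the critical pairs determine $Z$. The \emph{congestion} $X$ is the sum, over all critical pairs, of the number of edges in the cell of the pair. The key fact is that $X$ is small on average, with no factor depending on $n$.

\begin{lem}[Congestion]\label{lem:congestion}
$\E[XZ^a]\le Ck^dm^a$ for $a\in\{1,2\}$.
\end{lem}

\paragraph{Recovery.}
It is therefore enough to examine the cells with few edges. We do not need the names of their vertices, only short labels that tell them apart.

\begin{lem}[Recovery]\label{lem:recovery}
Fix the clocks and shifts, let $b$ be the number of cells, and let $K,\ell\ge1$ be integers. In each of the cases (a) and (b) below, there are a random variable $Z_K\in[0,Z]$ with $\pr(Z_K\ne Z)\le dX/K$, a random set $\Gamma$ of at most $2dKb$ vertices, and a procedure that takes a labelling $\varphi$ of the vertices by $\ell$-bit strings. Neither $Z_K$ nor $\Gamma$ depends on $\varphi$.
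\begin{itemize}
\item[(a)] The procedure uses one round and at most $K^{d-1}+2dK\ell$ box queries per cell. If $\varphi$ is injective on $\Gamma$, it outputs $Z_K$.
\item[(b)] The procedure uses two rounds and $\Oh_d(K\ell^{3d+3})$ box queries per cell. If $\varphi$ is injective on $\Gamma$, it outputs $Z_K$ with probability at least $1-b2^{-\ell}$.
\end{itemize}
\end{lem}

\paragraph{Listing.}
Part (b) rests on the next lemma. Its first round samples edges from many random boxes. An edge may be missed, but then enough of its projections are seen to cover all its coordinates. An inequality of Friedgut shows that few tuples have such projections, and the second round tests each of them.

\begin{lem}[Listing]\label{lem:list}
Let $G$ be a partite hypergraph with parts of size at most $N$, where $N\ge2$, and let $K\ge1$. There is a two-round algorithm with $\Oh_d(K\log^{3d+3}N)$ box queries that, with probability at least $1-1/N$, outputs $E$ if $|E|\le K$ and reports overflow otherwise. It never outputs a non-edge.
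\end{lem}

\paragraph{Putting things together.}
The bias of $Z_K$ is $\Oh_d(m/K)$, so we need $K\approx1/\eps$. Averaging $\eps^{-2}$ copies with this $K$ would cost a factor $1/\eps$ too much. However, $Z_K-Z_{K/2}$ has second moment $\Oh_d(m^2/K)$. So we estimate each of these differences separately, from about $\eps^{-2}/K$ copies. The cost per cell becomes about $\eps^{-2}K^{d-2}\le\Oh_d(\eps^{-d})$ in one round, and about $\eps^{-2}$ in two.

\subsection{Our work vis-a-vis some recent works}
\paragraph{Bounds.}
The table compares the known results. Bounds marked $\dagger$ are stated for failure probability $1/\mathrm{poly}(n)$, which would cost our algorithms one more factor of $\log n$.
\begin{center}
\begin{tabular}{llll}
\hline
Reference & $d$ & Rounds & Queries\\
\hline
\cite{BHRRS} & $2$ & adaptive & $\Oh(\eps^{-4}\log^{14}n)^\dagger$\\
\cite{BBGM19} & any & adaptive & $\Oh_d(\eps^{-4}\log^{5d+5}n)^\dagger$\\
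\cite{DLM22} & any & adaptive & $\Oh_d(\eps^{-2}\log^{4d+7}n)$\\
\cite{BBGM22} & any & adaptive & $\Oh_d(\eps^{-2}\log^{3d+5}n)^\dagger$\\
\cite{DLM24} & any & adaptive & $\Omega_d((\log n/\log\log n)^{d-3})$\\
\cite{AMM22} & $2$ & $1$ & $\tOh(\eps^{-5}\log^5n)$\\
\hline
Theorem~\ref{theo:one} & any & $1$ & $\tilde\Theta(\eps^{-d}\log^dn)$ for $\eps\ge1/n$\\
Theorem~\ref{theo:two} & any & $2$ & $\tOh(\eps^{-2}\log^dn)$\\
\hline
\end{tabular}
\end{center}
At equal failure probability, our two-round bound improves on the best earlier adaptive bound whenever $\eps\ge2^{-\sqrt{\log n}}$. For constant $\eps$, so does our one-round bound. The samplers of~\cite{DLM22,BBGM22,AMM22} are stated with a guarantee for each individual hyperedge, which is stronger than our total variation guarantee.

\paragraph{Techniques.}
Several ingredients are borrowed. Counting by minima of exponential variables is due to Cohen~\cite{Coh97}. Sketching a tensor one coordinate at a time, and shifting a geometric grid at random, both appear in Li, Woodruff and Yasuda~\cite{LWY21}. Reading an isolated element bit by bit is standard in group testing; see~\cite{ACK21}. The telescoping sum is the multilevel Monte Carlo method~\cite{Gil08}. Our count of candidate edges is a weighted form of the bound on join sizes by fractional covers~\cite{Fri04,AGM13}. Our lower bound couples two instances at a random scale, as~\cite{BCHHO} does for $d=1$. The new elements are the nested estimator with its congestion bound, the two-round listing algorithm, and the instance that forces $\eps^{-d}$.

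\section{The nested estimator: Proofs of Lemmas~\ref{lem:moments} and~\ref{lem:congestion}}\label{sec:nested}

We may assume $m\ge1$. For $J\in[2k]^d$, define $Y_J^-$ and $Y_J^+$ by the recursion~\eqref{eq:Y}, except that the index $j_i$ is omitted when $v$ ranges over $V_i$. Of the remaining $2k-1$ numbers, $Y_J^-$ takes the $k$-th largest and $Y_J^+$ takes the $(k-1)$-th largest. By induction from long prefixes to short ones,
\begin{equation}\label{eq:sandwich}
Y_J^-(u)\le Y(u)\le Y_J^+(u).
\end{equation}
Neither $Y_J^-$ nor $Y_J^+$ depends on the \emph{$J$-clocks}, by which we mean the $\xi_{j_i}(v)$ with $i\in[d]$ and $v\in V_i$.

Let $\xi_{h:r}$ be the $h$-th smallest of $r$ independent exponential variables of mean $1$. Let $\tau$ be uniform on $[0,1)$ and independent of them. Put $\zeta_{h,r}=2^{-\tau}/\xi_{h:r}$ and $\gamma=\E\zeta_{k,2k}$. Lemma~\ref{lem:order} and Jensen's inequality give $1/4\le\gamma\le48$.

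\begin{cl}\label{cl:step}
Let $W$ be $Y$, $Y_J^-$ or $Y_J^+$, and let $(h,r)$ be $(k,2k)$, $(k,2k-1)$ or $(k-1,2k-1)$, respectively.
\begin{itemize}
\item[(i)] Let $u$ be a prefix of length $i-1<d$. Given the clocks and shifts of $V_{i+1},\dots,V_d$, the ratio $W(u)/\sum_vW(uv)$ is distributed as $\zeta_{h,r}$.
\item[(ii)] For every prefix $u$ and $1\le q\le k/2$, both $\|W(u)/m(u)\|_q$ and $\|m(u)/W(u)\|_q$ are at most $48^d$.
\end{itemize}
\end{cl}

\begin{proof}
(i) The conditioning fixes the numbers $W(uv)$. Let $w$ be their sum. The minima $M_j=\min_v\xi_j(v)/W(uv)$ are independent exponential variables of mean $1/w$.

By induction, all the $W(uv)$ lie in the grid $2^{\alpha+\Z}$, where $\alpha=-\sigma_{i+1}-\dots-\sigma_d$. Hence $t_j(v)/W(uv)$ is $\xi_j(v)/W(uv)$ rounded up to the grid $2^{\sigma_i-\alpha+\Z}$, which does not depend on $j$ or $v$. Rounding is monotone. So $1/W(u)$ is the $h$-th smallest of the $r$ relevant minima $M_j$, rounded up to this grid. Since $\sigma_i$ is uniform and independent of the $M_j$, the rounding multiplies by an independent copy of $2^\tau$.

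(ii) The functions $x^q$ and $x^{-q}$ are convex, and the weights $m(uv)/m(u)$ sum to $1$. By (i),
\[
\E\Big(\frac{W(u)}{m(u)}\Big)^{\pm q}
=\E\zeta_{h,r}^{\pm q}\cdot\E\Big(\sum_v\frac{m(uv)}{m(u)}\cdot\frac{W(uv)}{m(uv)}\Big)^{\pm q}
\le48^q\max_v\E\Big(\frac{W(uv)}{m(uv)}\Big)^{\pm q},
\]
where we used Lemma~\ref{lem:order}. For edges the ratio is $1$, so induction finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Claim~\ref{cl:step}(i) gives $\E Y(u)=\gamma\sum_v\E Y(uv)$, so $\E Y(\emptyset)=\gamma^dm$. The moment bound is Claim~\ref{cl:step}(ii) for $u=\emptyset$.
\end{proof}

For an edge $e$ put $\pi_i(e)=m(e_{\le i})/m(e_{<i})$. Note that $\prod_{i=1}^d\pi_i(e)=1/m$.

\begin{cl}\label{cl:walk}
Fix $f\in E$ and $T\subseteq[d]$. The sum of $\prod_{i\in T}\pi_i(e)$, over the edges $e$ that agree with $f$ outside $T$, is at most $1$.
\end{cl}

\begin{proof}
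Grow a random prefix $u$ in $d$ steps. At a step $i\in T$, append $v$ with probability $m(uv)/m(u)$. At a step $i\notin T$, append $f_i$, and stop if the result is not a prefix. Each edge $e$ in the sum is produced with probability $\prod_{i\in T}\pi_i(e)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:congestion}]
Fix $J$ and edges $e,f$, possibly equal. Let $T(e,f)=\{i:e_i\ne f_i\}$. Let $I_{J,e,f}$ indicate that $(e,J)$ is critical and that $f$ lies in its cell. Thus $X=\sum_{J,e,f}I_{J,e,f}$.

Put $\theta_i=Y_J^+(e_{\le i})/Y_J^-(e_{<i})$. If $I_{J,e,f}=1$, then \eqref{eq:critical} and \eqref{eq:sandwich} give $t_{j_i}(f_i)=t_{j_i}(e_i)\le\theta_i$ for all $i$. Hence $\xi_{j_i}(e_i)\le\theta_i$ for all $i$, and $\xi_{j_i}(f_i)\le\theta_i$ for $i\in T(e,f)$. These conditions concern distinct $J$-clocks, and the $J$-clocks are independent of $Y_J^\pm$. A clock is at most $\theta$ with probability at most $\theta$. Integrating over the $J$-clocks first, we get
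\[
\E\big[I_{J,e,f}\,Y(\emptyset)^a\big]\le\E\Big[Y_J^+(\emptyset)^a\prod_{i=1}^d\theta_i\prod_{i\in T(e,f)}\theta_i\Big].
\]
The expression on the right is a product of at most $4d+2$ factors of the form $Y_J^+(u)$ or $1/Y_J^-(u)$. Apply H\"older's inequality and Claim~\ref{cl:step}(ii) with $q=4d+2\le k/2$. This replaces each $Y_J^\pm(u)$ by $m(u)$ at the cost of a constant, so
\[
\E\big[I_{J,e,f}\,Y(\emptyset)^a\big]\le Cm^a\cdot\frac1m\prod_{i\in T(e,f)}\pi_i(e).
\]
For fixed $f$, group the edges $e$ by $T(e,f)$. By Claim~\ref{cl:walk}, the sum over $e$ is at most $2^dCm^{a-1}$. It remains to sum over the $m$ edges $f$ and the $(2k)^d$ choices of $J$.
\end{proof}

\section{Proof of the Recovery Lemma}\label{sec:recovery}

\subsection{Evaluating the estimator from a set of pairs}
The \emph{trace} of a pair $(e,J)$ is the sequence of triples $(j_i,p_i,e_i)$, $i\in[d]$, where $p_i=t_{j_i}(e_i)$. Given a set $\cR$ of pairs, form the tree whose nodes are the initial segments of their traces. Give each full trace the value $1$. Give any other node $x$ the value
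\[
\mathrm{val}(x)=\text{the $k$-th largest of the $2k$ numbers }\ \max_{p,v}\frac{\mathrm{val}(x,(j,p,v))}{p},\qquad j\in[2k].
\]
Here the maximum is over the children of $x$ with index $j$, and it is $0$ if there is none. Let $Z(\cR)$ be $\gamma^{-d}$ times the value of the root, with $Z(\emptyset)=0$.

\begin{cl}\label{cl:tree}
\begin{itemize}
\item[(i)] A node whose vertices form the prefix $u$ has value at most $Y(u)$. So $Z(\cR)\le Z$.
\item[(ii)] If $\cR$ contains every critical pair, then equality holds at every initial segment of the trace of a critical pair. So $Z(\cR)=Z$.
\item[(iii)] Suppose $\varphi$ is injective on the vertices occurring in the first $d-1$ positions of pairs in $\cR$. Then $Z(\cR)$ can be computed from the set of \emph{records} $(J,p,\varphi(e_1),\dots,\varphi(e_{d-1}))$ of these pairs.
\end{itemize}
\end{cl}

\begin{proof}
Part (i) follows by induction, since each maximum has fewer and no larger terms than in~\eqref{eq:Y}.

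For (ii), call an initial segment of a trace \emph{critical} if it satisfies~\eqref{eq:critical} at each of its positions. By~\eqref{eq:Y}, a critical segment of length less than $d$ has critical one-step extensions for at least $k$ different indices $j$. So every critical segment extends to the trace of a critical pair, and is therefore a node. Let $x$ be a critical node with prefix $u$, and assume that equality holds at its critical children. Each such child $(x,(j,p,v))$ contributes $Y(uv)/p\ge Y(u)$. This happens for at least $k$ indices $j$, so $\mathrm{val}(x)\ge Y(u)$.

For (iii), renaming vertices injectively does not change the tree. Forgetting $e_d$ only merges sibling leaves with the same $j_d$, $p_d$ and value.
\end{proof}

\subsection{One round: proof of Lemma~\ref{lem:recovery}(a)}\label{sec:oneround}
Color the vertices by a uniformly random map $\psi$ into $[K]$. For a cell $B$ and $i<d$, let $P_i(B)$ be the set of $i$-th vertices of the edges in $B$. A pair $(e,J)$ with cell $B$ is \emph{isolated} if, for every $i<d$, no other vertex of $P_i(B)$ has the color of $e_i$. Let $\cR$ be the set of isolated pairs, and put $Z_K=Z(\cR)$.

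A pair whose cell has $x$ edges fails to be isolated with probability at most $dx/K$. So with probability at least $1-dX/K$ all critical pairs are isolated, and then $Z_K=Z$ by Claim~\ref{cl:tree}.

To define $\Gamma$, take the first two vertices, in a fixed order, of each color class of each $P_i(B)$. If a class has only one vertex, take that vertex. Then $|\Gamma|\le2dKb$.

For each cell $B=B_1\times\dots\times B_d$ we ask two kinds of queries.
\begin{itemize}
\item \emph{Bit queries.} For each $i<d$, color $g$, position $s\in[\ell]$ and bit $\beta$, query $B$ with $B_i$ restricted to the vertices of color $g$ whose label has $s$-th bit $\beta$.
\item \emph{Grid queries.} For each $(g_1,\dots,g_{d-1})\in[K]^{d-1}$, query $B$ with every $B_i$, $i<d$, restricted to the vertices of color $g_i$.
\end{itemize}
These queries do not depend on $E$, and their number is as claimed.

Suppose $\varphi$ is injective on $\Gamma$, and consider the bit queries for one color class of $P_i(B)$. If the class is empty, all answers are {\sc No}. If it has two or more vertices, then both answers are {\sc Yes} at some position. If it has exactly one vertex, then exactly one answer is {\sc Yes} at each position, and these answers spell out its label. So we learn which classes are singletons, together with their labels.

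The records of isolated pairs correspond exactly to the grid queries that are answered {\sc Yes} and whose $d-1$ classes are all singletons. The vertices of these classes belong to $\Gamma$. By Claim~\ref{cl:tree}(iii) we can compute $Z_K$. \qed

\subsection{Two rounds: proof of Lemma~\ref{lem:recovery}(b)}
This part uses Lemma~\ref{lem:list}. The proof of that lemma in Section~\ref{sec:list} uses only our one-round results.

Let $\cR$ be the set of pairs whose cell has at most $K$ edges, and put $Z_K=Z(\cR)$. By Claim~\ref{cl:tree}, $Z_K\ne Z$ implies $X>K$, which gives the required bound. Let $\Gamma$ consist of the vertices of the first $K+1$ edges of each cell, or of all its edges if it has fewer. Then $|\Gamma|\le d(K+1)b\le2dKb$.

Apply Lemma~\ref{lem:list} with $N=2^\ell$ to $\varphi(B)$, for all cells $B$ in parallel. All calls succeed with probability at least $1-b2^{-\ell}$. If $\varphi$ is injective on $\Gamma$, then $\varphi(B)$ has more than $K$ edges exactly when $B$ does. So the cells without overflow yield exactly the records of $\cR$, and Claim~\ref{cl:tree}(iii) applies. \qed

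\section{Algorithm}\label{sec:algo}

Now let $m=m(\cH)$. If $\eps<n^{-d}$, we query every $d$-set, which takes at most $1/\eps$ queries. So assume $\eps\ge n^{-d}$.

A \emph{run} consists of a random partition as in Observation~\ref{obs:partite}(i), together with fresh clocks and shifts. In a run, we multiply $Z$ and $Z_K$ by $d^d/d!$ and keep the same names. The partite hypergraph has at most $m$ edges, and it has $m\,d!/d^d$ edges in expectation. Also, $0\le Z-Z_K\le Z\one[Z_K\ne Z]$. So Lemmas~\ref{lem:moments}, \ref{lem:congestion} and~\ref{lem:recovery} give a constant $C\ge1$ such that, for $k=8d+4$,
\begin{equation}\label{eq:run}
\E Z=m,\qquad \E Z^2\le Cm^2,\qquad \E(Z-Z_K)^a\le Cm^a/K\quad(a=1,2).
\end{equation}
With this $k$ and $C$, set $L=\lceil\log(2C/\eps)\rceil$. For $0\le s\le L$ set
\[
w_s=\min\{L+1,(L-s+1)^2\},\qquad N_s=\lceil360\,C\,w_s2^{-s}\eps^{-2}\rceil,
\]
and let $\Delta_0=Z_1$ and $\Delta_s=Z_{2^s}-Z_{2^{s-1}}$ for $s\ge1$. Both terms of $\Delta_s$ refer to the same run. In the steps below, $c$ and then $c'$ are chosen as sufficiently large constants.

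\begin{itemize}
\item[(1)] {\bf (Runs)} For each $s$, generate $N_s$ independent runs of \emph{level} $s$. If some clock lies outside $[n^{-c},n^c]$, give up without asking any query.
\item[(2)] {\bf (Labels)} Give every vertex an independent uniform label of $\ell=\lceil c'\Lambda\rceil$ bits.
\item[(3)] {\bf (Recovery)} In parallel for all runs, compute $\Delta_s$, where $s$ is the level of the run. The one-round algorithm uses Lemma~\ref{lem:recovery}(a), and the two-round algorithm uses Lemma~\ref{lem:recovery}(b).
\item[(4)] {\bf (Output)} For each $s$, average the values from the runs of level $s$. Output the sum of these $L+1$ averages.
\end{itemize}

\section{Proof of Correctness}\label{sec:correct}

\begin{obs}\label{obs:ideal}
With probability at least $0.97$, the algorithm passes Step 1 and computes every $\Delta_s$ correctly. Whenever it passes Step 1, each run has $\Oh_d(\log^dn)$ cells.
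\end{obs}

\begin{proof}
There are $n^{\Oh_d(1)}$ clocks, and each lies outside $[n^{-c},n^c]$ with probability at most $2n^{-c}$. So Step 1 fails with probability at most $0.01$. If it does not fail, then each $t_j$ takes $\Oh_d(\log n)$ values on each part, which bounds the number of cells.

The total number of cells, and the size of the union of all the sets $\Gamma$, are then $2^{\Oh_d(\Lambda)}$. These sets are independent of the labels. For large $c'$, the labels are distinct on their union with probability at least $0.99$. Likewise, the error terms of Lemma~\ref{lem:recovery}(b) sum to at most $0.01$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theo:one}(a) and~\ref{theo:two}(a)]
If $m=0$, every answer is {\sc No} and the output is $0$, so assume $m\ge1$. Let $\widehat m$ be the sum in Step 4 formed from the true values $\Delta_s$. It is defined whether or not the algorithm gives up. By telescoping and~\eqref{eq:run},
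\[
0\le m-\E\widehat m=\E(Z-Z_{2^L})\le\eps m/2.
\]
For $s\ge1$ we have $\Delta_s^2\le(Z-Z_{2^s})^2+(Z-Z_{2^{s-1}})^2$, and $\Delta_0^2\le Z^2$. Hence $\E\Delta_s^2\le3C2^{-s}m^2$ for all $s$. Since $\sum_s1/w_s\le1+\pi^2/6<3$,
\[
\mathrm{Var}(\widehat m)\le\sum_{s=0}^L\frac{3C2^{-s}m^2}{N_s}\le\frac{\eps^2m^2}{40}.
\]
By Chebyshev's inequality, $|\widehat m-m|\le\eps m$ with probability at least $0.9$. Together with Observation~\ref{obs:ideal}, the algorithm succeeds with probability more than $2/3$.

We now count queries. Since $2^L\le4C/\eps$, we have $N_s=\Oh_d(w_s2^{-s}\eps^{-2})$. Also $\sum_sw_s\le(L+1)^2=\Oh_d(\log^2(1/\eps))$. The one-round algorithm asks
\[
\Oh_d(\log^dn)\sum_sN_s\big(2^{s(d-1)}+2^s\ell\big)=\Oh_d(\eps^{-2}\log^dn)\Big(\sum_sw_s2^{s(d-2)}+\ell\sum_sw_s\Big)
\]
queries. The second term in parentheses is $\Oh_d(\Lambda\log^2(1/\eps))$, and it dominates the first when $d=2$. For $d\ge3$, the bound $w_s\le(L-s+1)^2$ shows that the first term is $\Oh(2^{L(d-2)})=\Oh_d(\eps^{2-d})$. The two-round algorithm asks
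\[
\Oh_d(\log^dn)\sum_sN_s2^s\ell^{3d+3}=\Oh_d(\eps^{-2}\Lambda^{3d+5}\log^dn)
\]
queries.
\end{proof}

\section{Sampling: Proof of Theorem~\ref{theo:sample}(a)}\label{sec:sample}

We first attach a random edge to the nested estimator. Each prefix $u$ of length less than $d$ \emph{picks} an index $j$ and a vertex $v$, as follows.
\begin{itemize}
\item If $u$ has length less than $d-1$, it picks the $(j,v)$ that minimizes $\xi_j(v)/Y(uv)$. The minimizer is almost surely unique.
\item If $u$ has length $d-1$, let $p$ be the least value of $t_j(v)$ over all $j$ and all edges $uv$. Then $u$ picks the least index $j$ attaining $p$, and a uniform vertex of $F(u)=\{v:uv\in E,\ t_j(v)=p\}$.
\end{itemize}
Following the picks from the empty prefix gives a pair $(e^*,J^*)$. Each pick maximizes $Y(uv)/t_j(v)$, by the monotone rounding in the proof of Claim~\ref{cl:step}. So this pair is critical.

\begin{cl}\label{cl:pick}
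In a run, $\E[Z\one[e^*=e]]=1$ for every hyperedge $e$ of $\cH$.
\end{cl}

\begin{proof}
Fix a partition that keeps $e$. Let $uv$ be a prefix of length $i$, and condition on all randomness belonging to $V_{i+1},\dots,V_d$. We show that the conditional expectation of $Y(u)\one[u\text{ picks }v]$ is $\gamma Y(uv)$.

For $i=d$ this follows from Claim~\ref{cl:step}(i) and the symmetry between the extensions of $u$. For $i<d$, recall that the location of the minimum of independent exponential variables is independent of its value. So for each $j$, the minimizer of $\xi_j(v')/Y(uv')$ equals $v$ with probability $Y(uv)/\sum_{v'}Y(uv')$, independently of all the minima $M_1,\dots,M_{2k}$. The picked index and $Y(u)$ are functions of these minima and $\sigma_i$. Claim~\ref{cl:step}(i) now gives the assertion.

Applying it for $i=1,\dots,d$ in turn gives $\E[Y(\emptyset)\one[e^*=e]]=\gamma^d$. The factor $d^d/d!$ cancels the probability that $e$ is kept.
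\end{proof}

As before, we may assume $\eps\ge n^{-d}$. Let $\delta$ be a small constant multiple of $\eps$. Put $k=\max\{8d+4,2\lceil\log(1/\delta)\rceil\}$ and $K=\lceil k^d/\delta\rceil$. Use the binary names of the vertices as labels, so that $\varphi$ is injective.

\paragraph{Finding $e^*$.}
In a run, ask the queries of Section~\ref{sec:oneround}. For each grid query, also draw $\Oh(\log(1/\delta))$ independent random subsets of its last side $B_d$ at each of the rates $1,1/2,\dots,2^{-\lceil\log n\rceil}$. For each subset, bit position and bit value, repeat the grid query with $B_d$ restricted to the vertices of the subset whose name has that bit.

Suppose that all critical pairs are isolated. We then know the tree of Claim~\ref{cl:tree}, apart from the last vertices. Walk down from the root, choosing at each of the first $d-1$ steps the child $(j,p,v)$ that minimizes $\xi_j(v)$ divided by the value of the child. The true pick has its exact value, and no other value is too large. So the walk follows the true picks. At the last step we read off $p$ and $j$.

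This identifies the cell of $(e^*,J^*)$ and a grid query whose edges are exactly the $e^*_{<d}v$ with $v\in F(e^*_{<d})$. At the rate closest to $1/|F(e^*_{<d})|$, a random subset meets this set in exactly one vertex with constant probability. The extra queries detect this and name the vertex. So with probability at least $1-\delta$ some subset succeeds. By symmetry, the first one to succeed gives a uniform vertex of $F(e^*_{<d})$, and we take it as the last pick.

Call the run \emph{good} if all critical pairs are isolated and this last step succeeds. Every run returns $Z_K\le Z$ and a proposal, which may be a failure symbol. A good run returns $Z$ and $e^*$. By Lemma~\ref{lem:congestion},
\[
\E[Z\one[\text{not good}]]\le d\,\E[XZ]/K+\delta m=\Oh_d(\delta m).
\]

\paragraph{Rejection.}
Let $C$ be such that $\|Z\|_{k/2}\le Cm$. Then $\E[Z\one[Z>2Cm]]\le2Cm\,2^{-k/2}\le2C\delta m$. Independently and in the same round, use Theorem~\ref{theo:one}(a) with accuracy $1/2$ to obtain a number $M$ that lies in $[2Cm,6Cm]$ with probability at least $1-\delta$. Fix such an $M$.

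Accept a run with probability $\min\{1,Z_K/M\}$. Let $\mu(x)$ be $M$ times the probability that a run proposes $x$ and is accepted. Thus $\mu(x)=\E[\min\{Z_K,M\}\one[x\text{ is proposed}]]$. On good runs with $Z\le2Cm$, the quantity inside equals $Z\one[e^*=x]$. On other runs, each of these two quantities sums over $x$ to at most $Z$. So Claim~\ref{cl:pick} gives
\[
\sum_x\big|\mu(x)-\one[x\in\cF(\cH)]\big|\le2\,\E\big[Z\one[\text{not good, or }Z>2Cm]\big]=\Oh_d(\delta m).
\]
Hence a run is accepted with probability $\Omega_d(1)$, and an accepted proposal is within distance $\Oh_d(\delta)$ of uniform.

Perform $\Oh_d(\log(1/\delta))$ runs in parallel and output the first accepted proposal. As in Section~\ref{sec:algo}, give up if some clock is outside $[n^{-c},n^c]$. For large $c$ this has probability at most $\delta$. The total error is $\Oh_d(\delta)\le\eps$. Each run has $\Oh_d(k^d\log^dn)$ cells and asks $\Oh_d(K^{d-1}\log^2n\log(1/\delta))$ queries per cell, which gives the stated bound. \qed

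\section{Listing: Proofs of Lemma~\ref{lem:list} and Theorem~\ref{theo:list}}\label{sec:list}

We may assume $K\le N^d$. We first treat the case where $|E|\le K$ is promised. By Observation~\ref{obs:partite}(ii) and Theorems~\ref{theo:one}(a) and~\ref{theo:sample}(a), we can \emph{probe} a box $B$ with $\Oh_d(\log^{d+2}N)$ non-adaptive box queries. A probe returns two things:
\begin{itemize}
\item an estimate $\widehat m(B)$ of $|E\cap B|$, correct within a factor $1\pm1/2$ except with probability $N^{-c}$, where $c$ is as large a constant as we wish;
\item a sample $f(B)$ which, if $E\cap B\neq\emptyset$, is within total variation distance $2^{-d-2}$ of a uniform edge of $B$.
\end{itemize}
Set
\[
\rho=\lceil c_0\log N\rceil,\qquad P=c_1\log^{d+1}N,\qquad M=8PK.
\]
Here $c_0$ is a large constant, and $c_1$ is chosen after it so that $\rho(\log M+d+1)^d\le P$. This is possible because $\log M=\log c_1+\Oh_d(\log N)$.

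\paragraph{First round.}
For every nonempty $S\subseteq[d]$ and every $y\in\Z_{\ge0}^S$ with $y(S)\le\log M+d$, repeat the following $\rho$ times. For each $i\in S$, color the vertices of $V_i$ independently and uniformly with $2^{y_i}$ colors. Leave the other parts whole. This splits $V_1\times\dots\times V_d$ into $2^{y(S)}$ boxes, which we say have \emph{type} $S$. Probe all of them.

There are at most $P$ colorings of each type. The total number of boxes is $\Oh_d(\rho M\log^{d-1}N)=\Oh_d(K\log^{2d+1}N)$. So this round asks $\Oh_d(K\log^{3d+3}N)$ queries. For $z\in\prod_{i\in S}V_i$ define
\[
\nu_S(z)=\frac1{2PK}\sum_{B\text{ of type }S:\ f(B)_S=z}\widehat m(B).
\]

\paragraph{Second round.}
Let $\cP$ be the polyhedron of \emph{fractional covers} of $[d]$. These are the vectors $\beta\ge0$, indexed by the nonempty subsets of $[d]$, with $\sum_{S\ni i}\beta_S\ge1$ for all $i$. Let $C_0$ be the number of extreme points of $\cP$, which depends only on $d$. Call $x\in V_1\times\dots\times V_d$ a \emph{candidate} if some extreme point $\beta$ satisfies
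\[
\prod_{S:\beta_S>0}\nu_S(x_S)^{\beta_S}\ge1/M.
\]
If there are more than $C_0M$ candidates, give up. Otherwise query the box $\{x\}$ for every candidate $x$, and output the candidates that are edges.

\paragraph{Analysis.}
For $e\in E$, let $m(e_S)$ be the number of edges that agree with $e$ on $S$. Call $(e,S)$ \emph{exposed} if $S\ne\emptyset$ and, for some vector $y$ used with $S$, the box containing $e$ has at most $2^dm(e_S)$ edges in expectation.

\begin{cl}\label{cl:nu}
With probability at least $1-1/(2N)$, we have $\sum_z\nu_S(z)\le1$ for every nonempty $S$, and $\nu_S(e_S)\ge m(e_S)/(4PK)$ for every exposed $(e,S)$.
\end{cl}

\begin{proof}
There are $N^{\Oh_d(1)}$ boxes, so all estimates are accurate with probability at least $1-1/(4N)$. The boxes of one coloring partition $E$. So their estimates then sum to at most $3K/2$, which gives the first assertion.

Let $(e,S)$ be exposed, and consider one repetition for the corresponding $y$. The box $B$ containing $e$ contains all $m(e_S)$ edges that agree with $e$ on $S$. By Markov's inequality, it has at most $2^{d+1}m(e_S)$ edges with probability at least $1/2$. In that case $f(B)_S=e_S$ with probability at least $2^{-d-1}-2^{-d-2}$. So each repetition gives $f(B)_S=e_S$ with probability at least $2^{-d-3}$.

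There are at most $2^dN^d$ choices of $(e,S)$. For large $c_0$, with probability at least $1-1/(4N)$ every exposed one has such a repetition. Its box has $\widehat m(B)\ge m(e_S)/2$ if the estimates are accurate.
\end{proof}

Assume the conclusion of Claim~\ref{cl:nu}. By Lemma~\ref{lem:friedgut}, each extreme point $\beta$ satisfies $\sum_x\prod_S\nu_S(x_S)^{\beta_S}\le1$. So it contributes at most $M$ candidates, and the algorithm does not give up.

\begin{cl}
Every edge $e$ is a candidate.
\end{cl}

\begin{proof}
Let $\mathcal S$ be the family of nonempty $S$ with $\nu_S(e_S)>0$. For $S\in\mathcal S$ put $\lambda_S=\log(1/\nu_S(e_S))\ge0$. Consider the linear program
\[
\text{maximize } y([d])\quad\text{subject to}\quad y\in\mathbb R^d_{\ge0},\quad y(S)\le\lambda_S\ \ (S\in\mathcal S).
\]
The point $y=0$ is feasible. We show that the optimum is less than $\log M$. If not, then by scaling down there is a feasible $y$ with $y([d])=\log M$.

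Choose $S\subseteq[d]$ to maximize $m(e_S)2^{y(S)}$. The choice $[d]$ gives $M$, and the empty set gives $|E|<M$. So $S\ne\emptyset$ and $m(e_S)\ge M2^{-y(S)}$.

The vector $(\lceil y_i\rceil)_{i\in S}$ is used in the first round. Take an edge that, within $S$, agrees with $e$ exactly on $S'$. Under this vector, it falls into the box of $e$ with probability at most $2^{-y(S\setminus S')}$. By the choice of $S$, the expected number of edges in that box is at most
\[
\sum_{S'\subseteq S}m(e_{S'})2^{y(S')-y(S)}\le2^dm(e_S).
\]
So $(e,S)$ is exposed, and $\nu_S(e_S)\ge M2^{-y(S)}/(4PK)=2^{1-y(S)}$. This says that $S\in\mathcal S$ and $y(S)\ge\lambda_S+1$, which contradicts feasibility.

By duality, some fractional cover $\beta$ supported on $\mathcal S$ has $\sum_S\beta_S\lambda_S<\log M$. The covers supported on $\mathcal S$ form a face of $\cP$, and the minimum over this face is attained at an extreme point. For that point, $\prod_S\nu_S(e_S)^{\beta_S}>1/M$.
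\end{proof}

So under the promise, the algorithm outputs $E$ with probability at least $1-1/(2N)$. Its query bound holds without the promise, and it outputs only tuples that it has verified.

To remove the promise, run it with $\min\{3K,N^d\}$ in place of $K$, and also probe the whole of $G$ in the first round. Report overflow if this estimate exceeds $3K/2$ or if more than $K$ edges are found. An accurate estimate above $3K/2$ implies $|E|>K$. An accurate estimate of at most $3K/2$ implies $|E|\le3K$, so the promise holds. This proves Lemma~\ref{lem:list}. \qed

\begin{proof}[Proof of Theorem~\ref{theo:list}]
Apply Lemma~\ref{lem:list} with $N=n$ to $\Oh_d(\log n)$ independent random partitions, and take the union of the outputs. Each application finds a given hyperedge with probability at least $d!/(2d^d)$. A union bound over the hyperedges finishes the proof.
\end{proof}

\section{Lower bounds}\label{sec:lower}

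We hide a complete partite hypergraph behind $d$ larger ones. A query can detect it only by avoiding all $d$ of them at once.

Let $K=\lfloor1/(2\eps)\rfloor$ and $N=\lfloor n/d\rfloor$, and fix disjoint vertex sets $V_1,\dots,V_d$ of size $N$. Let $h$ be the number of $a\in\{1,2,4,\dots\}$ with $(K+3d)a\le N/2$. If $\eps n\ge c_d$ for a large constant $c_d$, then $h=\Omega_d(\log(\eps n))$.

Independently for each $i$, choose one of these $h$ values $a_i$ uniformly. Then choose uniformly random disjoint sets $C_i,D_i\subseteq V_i$ with $|C_i|=3da_i$ and $|D_i|=Ka_i$. The \emph{core} is $C_1\times\dots\times C_d$. Let $\cH_0$ have the hyperedges
\[
\bigcup_{i=1}^dC_1\times\dots\times C_{i-1}\times D_i\times C_{i+1}\times\dots\times C_d,
\]
and let $\cH_1$ be $\cH_0$ together with the core. Then $m(\cH_1)=(1+3/K)\,m(\cH_0)$.

\begin{lem}\label{lem:hide}
Any fixed \gpis query has different answers on $\cH_0$ and $\cH_1$ with probability at most $d!\,(24d/(Kh))^d$.
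\end{lem}

\begin{proof}
Suppose that the answers differ. Then some core edge $e$ has one vertex in each query set. After one of $d!$ renumberings of the sets, $e_i\in A_i$ for all $i$. If $A_i$ contained a vertex of $D_i$, then replacing $e_i$ by that vertex would give a hyperedge of $\cH_0$ that meets every set. So for all $i$, the set $A_i$ meets $C_i$ and misses $D_i$.

For a fixed renumbering, these $d$ events are independent. Let $x=|A_i\cap V_i|$, condition on $a_i$, and put $z=Ka_ix/N$. The set $D_i$ misses $A_i$ with probability at most $(1-x/N)^{Ka_i}\le e^{-z}$. Given $D_i$, the set $C_i$ is drawn from at least $N/2$ vertices. So it meets $A_i$ with probability at most $6da_ix/N=6dz/K$.

As $a_i$ varies, $z$ runs through a geometric progression of ratio $2$. Since $ze^{-z}\le\min\{z,1/z\}$, the sum of $ze^{-z}$ along it is at most $4$. So each of the $d$ events has probability at most $24d/(Kh)$.
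\end{proof}

\begin{proof}[Proof of Theorems~\ref{theo:one}(b) and~\ref{theo:sample}(b)]
Run a non-adaptive algorithm with $Q$ queries on $\cH_0$ and $\cH_1$, using the same random bits. By Lemma~\ref{lem:hide}, the two outputs differ with probability $\Oh_d(Q/(Kh)^d)$.

For estimation, $K\le1/(2\eps)$ and $\eps\le1/2$ imply $(1-\eps)(1+3/K)>1+\eps$. So no output is correct for both hypergraphs. Both outputs are correct with probability at least $1/3$, and then they differ. Hence $Q=\Omega_d((Kh)^d)$.

For sampling with $\eps\le1/6$, the core forms a fraction $3/(K+3)\ge3\eps$ of $\cH_1$. So the output lies in the core with probability at least $2\eps$ on $\cH_1$, and at most $\eps$ on $\cH_0$. The outputs therefore differ with probability at least $\eps$. Hence $Q=\Omega_d(\eps(Kh)^d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:two}(b)]
In the Gap-Hamming problem, two players hold sets $x,y\subseteq[b]$. They must distinguish $|x\triangle y|\ge b/2+\sqrt b$ from $|x\triangle y|\le b/2-\sqrt b$. Every randomized protocol with error $1/3$ uses $\Omega(b)$ bits~\cite{CR12}.

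We may assume that $\eps$ is smaller than a suitable constant. Take $b=\lfloor1/(16\eps^2)\rfloor$, and fix $d-1$ vertices outside $[b]$. Let the hyperedges consist of these vertices together with one element of $x\cup y$. The players can answer a query with two bits of communication. Since $|x\triangle y|=2|x\cup y|-|x|-|y|$, an estimate of $m(\cH)$ gives $|x\triangle y|$ within $2\eps b\le\sqrt b/2$. So $2Q+\Oh(\log b)=\Omega(b)$.
\end{proof}

\appendix
\section{Some probability results}\label{sec:prob}

\begin{lem}\label{lem:order}
Let $k\ge4$, $h\in\{k-1,k\}$, $r\in\{2k-1,2k\}$ and $1\le q\le k/2$. Then $\|\zeta_{h,r}\|_q\le48$ and $\|1/\zeta_{h,r}\|_q\le4$.
\end{lem}

\begin{proof}
If $\xi_{h:r}\le x$, then some $h$ of the variables are at most $x$. So $\pr(\xi_{h:r}\le x)\le2^rx^h\le(16x)^h$. Integrating this tail gives $\E(16\xi_{h:r})^{-q}\le h/(h-q)\le3$. Hence $\|1/\xi_{h:r}\|_q\le48$.

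If $\xi_{h:r}>x$, then at least $r-h+1\ge k$ of the variables exceed $x$. So $\pr(\xi_{h:r}>x)\le4^ke^{-kx}$. Thus $\xi_{h:r}$ is stochastically dominated by $\ln4$ plus an exponential variable of mean $1/k$. Hence $\|\xi_{h:r}\|_q\le\ln4+q/k\le2$. Both bounds now follow from $1\le2^\tau\le2$.
\end{proof}

\begin{lem}[Friedgut~\cite{Fri04}]\label{lem:friedgut}
Let $V_1,\dots,V_d$ be finite sets and let $\mathcal S$ be a family of subsets of $[d]$. Let $\beta_S>0$ for $S\in\mathcal S$, with $\sum_{S\ni i}\beta_S\ge1$ for every $i$. Then for all functions $\nu_S:\prod_{i\in S}V_i\to[0,\infty)$,
\[
\sum_{x\in V_1\times\dots\times V_d}\ \prod_{S\in\mathcal S}\nu_S(x_S)^{\beta_S}\le\prod_{S\in\mathcal S}\Big(\sum_z\nu_S(z)\Big)^{\beta_S}.
\]
\end{lem}

\section{An application to dynamic counting}\label{sec:dynamic}

The queries of Theorem~\ref{theo:one}(a) are fixed in advance. So the reduction from approximate counting to decision also applies to inputs that change over time. We give one example.

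A conjunctive query is \emph{hierarchical} if, for any two of its variables, the sets of atoms containing them are nested or disjoint. Berkholz, Keppeler and Schweikardt~\cite[Theorem~1.2]{BKS17} showed that the truth value of a Boolean hierarchical query can be maintained with constant time per insertion or deletion of a tuple. Exact counting is harder. For the hierarchical query $\exists y\,(R(x_1,y)\wedge R'(x_2,y))$ over a domain of size $n$, it admits no $n^{1-\Omega(1)}$ update time under the OMv and OV conjectures~\cite[Theorem~1.3]{BKS17}.

\begin{coro}
Fix a hierarchical conjunctive query with $d\ge2$ free variables, and an initially empty database over the domain $[n]$. After $n\cdot\mathrm{poly}(\eps^{-1}\log n)$ preprocessing time, insertions and deletions can be processed in time $\tOh((\eps^{-1}\log n)^d)$ each, and an estimate of the number of answers can be reported in time $\mathrm{poly}(\eps^{-1}\log n)$. For any sequence of updates fixed in advance, each estimate is a $(1\pm\eps)$-approximation with probability at least $2/3$.
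\end{coro}

\begin{proof}
The answers form a partite hypergraph on $d$ copies of $[n]$. Draw the queries of the one-round algorithm once, and turn them into box queries by Observation~\ref{obs:partite}(ii).

For each box $B$, keep a separate database in which every atom has its own relation. This relation holds the tuples of the original relation that, for all $i$, have an element of $B_i$ wherever the atom has the $i$-th free variable. Quantifying all variables gives a Boolean hierarchical query that is true exactly when $B$ contains an answer. Maintain its value by~\cite{BKS17}. An update then costs constant time per box.

To report an estimate, run Steps 3 and 4 of Section~\ref{sec:algo} on the current values. This takes time polynomial in the number of boxes.
\end{proof}

\end{document}
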